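\documentclass[a4paper,aps,prd,11pt,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}

\title{The ordering of the energy levels of the generalized Dirac oscillator with the Aharonov-Casher effect in the cosmic string space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Dirac oscillator with the Aharonov-Casher effect in the $(1+2)$-dimensional cosmic string space-time, for a Coulomb-type potential function plus a general nondecreasing radial coupling. The couplings combine into a real angular momentum $j$ and an effective magnetic field $B(r)$. Using a two-point virial identity, we prove that for $j\geq 1/2$ the derivative of every excited level with respect to $j$ equals the integral of the field gradient against a strictly positive kernel. No approximation or solvability condition is involved. It follows that every monotone nonuniform $B$ splits each excited Landau level completely and in a definite order, and fixes the direction in which each level moves with the Aharonov-Casher phase, the Coulomb strength and the deficit angle. The result contains the solvable Coulomb-type model and applies equally to Cornell-type, power-law and discontinuous couplings. It also holds for a spinless particle in a radial magnetic field.
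\end{abstract}

\maketitle

\section{Introduction}

The Dirac oscillator \cite{MS} is obtained from the free Dirac equation by a nonminimal coupling linear in the radial coordinate. It is one of the few exactly solvable relativistic models of confinement, and its one-dimensional version has been realized in a microwave experiment \cite{FV}. In the plane its spectrum consists of relativistic Landau levels, which are infinitely degenerate in the angular momentum.

Many works have asked how this spectrum responds to a topological defect and to the Aharonov-Casher (A-C) effect \cite{AC}. The oscillator was solved in the cosmic string background in Refs.~\cite{CFM,AS}, and with the A-C coupling in Refs.~\cite{BF,OMA}. Deng {\it et al.} \cite{Deng} replaced the linear coupling by several potential functions $f(r)$. Chen {\it et al.} \cite{Chen} combined this generalized oscillator with the A-C effect, found the spectrum for $f(r)=N_1/r$, and concluded that its degeneracy is broken. Recent work treats wider families of Coulomb and oscillator couplings \cite{Men1,Men2} and a string with a resolved core \cite{Silva}, and quasi-exact solutions are known for some related radial magnetic fields \cite{DP}. These results concern particular couplings. They do not decide whether, or in which order, a general $f(r)$ splits the Landau levels.

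Level ordering without explicit solutions has been studied in other settings. For central potentials there are the comparison theorems of Baumgartner, Grosse and Martin \cite{BGM}. For a uniform magnetic field with an added axially symmetric potential, Grosse and Stubbe \cite{GS} showed that a monotone potential orders the lowest levels of the sectors of integer angular momentum, and Baumgartner and Seiringer \cite{BS} proved concavity properties of these levels. For a nonuniform field depending on one Cartesian coordinate \cite{Iw}, monotonicity of the field implies monotonicity of the band functions \cite{MP,HS}. This last result is the closest to ours. In that geometry a change of the conserved momentum acts as a translation of the orbit. In the radial problem it also changes the centrifugal barrier, and on a cone it must be treated as a real variable. We are not aware of an earlier ordering theorem for the excited levels in a general monotone radial field.

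Here we prove such a theorem. With $\varepsilon_n=E_n^2-M^2$, we show that
\begin{equation}\label{intro}
\frac{d\varepsilon_n}{dj}=\int_0^\infty K_{n,j}(R)\,dB(R),\qquad K_{n,j}(R)>0,
\end{equation}
for all $n\geq1$ and $j\geq1/2$, under two assumptions on the coupling stated in Sect.~\ref{sec2}. The kernel is given explicitly in terms of the eigenfunction. Equation \eqref{intro} is an exact quantum counterpart of the gradient drift of a cyclotron orbit. Its content is the positivity of $K_{n,j}$, which holds however many nodes the eigenfunction has.

The paper is arranged as follows. In Sect.~\ref{sec2}, we reduce the problem to a radial equation. In Sect.~\ref{sec3}, we derive a two-point virial identity, and in Sect.~\ref{sec4} we use it to prove Eq.~\eqref{intro}. In Sect.~\ref{sec5}, we obtain the ordering and the degeneracy of the levels and discuss examples. Sect.~\ref{sec6} contains the conclusions.

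\section{The radial equation with the Aharonov-Casher effect in cosmic string space-time}\label{sec2}

With $\hbar=c=1$, the line element of the string is
\begin{equation}
ds^2=dt^2-dr^2-\alpha^2r^2d\phi^2,\qquad 0<\alpha\leq1 .
\end{equation}
A neutral fermion of mass $M$ and magnetic moment $\tilde\mu$ moves in a radial electric field $\mathcal E(r)$ and has the oscillator coupling $p_r\to p_r-iM\omega f(r)\sigma^3$. In the orthonormal frame adapted to $(r,\phi)$, its Hamiltonian is \cite{OMA,Chen}
\begin{equation}
H=-i\sigma^1\left(\partial_r+\frac1{2r}\right)+\sigma^2\left(-\frac{i\partial_\phi}{\alpha r}-M\omega f(r)+\tilde\mu\,\mathcal E(r)\right)+M\sigma^3 .
\end{equation}
We separate the terms proportional to $1/r$ by writing
\begin{equation}
f(r)=\frac{N_1}{r}+f_0(r),\qquad \tilde\mu\,\mathcal E(r)=\frac{\Phi_{AC}}{2\pi\alpha r}+\tilde\mu\,\mathcal E_0(r),
\end{equation}
where $N_1$ is the Coulomb strength and $\Phi_{AC}$ is the A-C phase of a line charge on the string. For the spinor $e^{i(m_l\phi-Et)}r^{-1/2}(\chi_+,-i\chi_-)^T$, with $m_l=\pm1/2,\pm3/2,\dots$, the Dirac equation becomes
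\begin{equation}\label{system}
A\chi_+=(E+M)\chi_-,\qquad A^\dagger\chi_-=(E-M)\chi_+,\qquad A=\frac{d}{dr}+W(r)-\frac jr ,
\end{equation}
with
\begin{equation}\label{jW}
j=\frac1\alpha\left(m_l+\frac{\Phi_{AC}}{2\pi}\right)-M\omega N_1,\qquad W(r)=M\omega f_0(r)-\tilde\mu\,\mathcal E_0(r).
\end{equation}
Thus $m_l$, $\Phi_{AC}$, $\alpha$ and $N_1$ enter only through the real number $j$. The function $W$ acts as an azimuthal vector potential, with effective magnetic field
\begin{equation}
B(r)=W'(r)+\frac{W(r)}r .
\end{equation}
The ordinary oscillator has constant $B$. A uniformly charged cylinder contributes $-M\omega_{AC}\,r/2$ to $W$, where $\omega_{AC}$ is the A-C frequency. The radial equation solved in Ref.~\cite{Chen} contains this term without the factor $r$, and corresponds to the constant $W=-M\omega_{AC}/2$. Both forms are covered below.

We make two assumptions.
\begin{itemize}
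\item[(i)] $W$ is nondecreasing, and its limit $W_\infty$ at infinity lies in $(0,\infty]$.
\item[(ii)] $rW(r)=\int_0^r r'B(r')\,dr'$, where $B$ is right-continuous and locally of bounded variation. Its total variation between $r$ and $1$ is $O(1/r)$ as $r\to0$ and grows at most like a power as $r\to\infty$.
\end{itemize}
The field may jump, and $W$ may be negative near the origin. Couplings of the opposite sign reduce to this case through $(W,j)\to(-W,-j)$, which exchanges the two components.

We take $A$ to be the closure of the operator on smooth functions of compact support in $(0,\infty)$. This selects the regular solution for $\chi_+$, as in Ref.~\cite{Chen}. For $|j|\geq1/2$ no other self-adjoint choice exists. By bound states we mean the eigenvalues $\varepsilon=E^2-M^2$ of $A^\dagger A$ below $W_\infty^2$, labelled $\varepsilon_0<\varepsilon_1<\cdots$. For $j\geq1/2$ we have $\varepsilon_0=0$, with $\chi_+=r^j\exp(-\int_0^rW)$, and the excited levels $\varepsilon_1,\varepsilon_2,\dots$ are the eigenvalues of $AA^\dagger$. Putting $\chi_-=\sqrt r\,\psi$, we find
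\begin{equation}\label{radial}
-\psi''-\frac{\psi'}r+\left[\left(W-\frac ar\right)^2+sB\right]\psi=\varepsilon\psi ,
\end{equation}
with $a=j+1/2\geq1$ and $s=1$. For $s=0$ the same equation describes a spinless particle of angular momentum $a$ in the field $B$. We treat both cases together by allowing
\begin{equation}\label{range}
0\leq s\leq1,\qquad a\geq s,\qquad a>0,
\end{equation}
and using the Friedrichs extension in $L^2(r\,dr)$. For $a\geq1$ this is the only self-adjoint extension.

We need a few standard properties of Eq.~\eqref{radial}. By (i), $B\geq W/r$, so the spectrum below $W_\infty^2$ is discrete. It is also infinite. This is clear if $W_\infty=\infty$. Otherwise, a fixed trial function dilated to the interval $(R,2R)$ has energy at most $W_\infty^2-(2a-s)W_\infty\langle r^{-1}\rangle+o(1/R)$, which is below $W_\infty^2$ for all large $R$. The eigenvalues are simple and the form domain does not depend on $a>0$, so they are analytic in $a$ and obey the Hellmann-Feynman formula \cite{Kato}. Near the origin the potential is $a^2/r^2+O(1/r)$, so $\psi$ and $r\psi'$ are $O(r^a)$. At large $r$ the potential exceeds $\varepsilon$ by a positive constant, so $\psi$ and $\psi'$ decay exponentially. These bounds remove all boundary terms in the next section.

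\section{A two-point virial identity for the radial eigenfunctions}\label{sec3}

Let $\psi$ be a real normalized bound state of Eq.~\eqref{radial}. We use the variable $x=r^2$ and define
\begin{equation}
U(x)=rW(r),\qquad h(x)=U(x)-a,\qquad b(x)=U'(x)=\frac{B(r)}2,\qquad \Omega(x)=\frac{h(x)}x .
\end{equation}
The brackets $\langle\cdot\rangle$ denote the average over two independent variables $x$ and $y$, each distributed according to $\psi^2r\,dr=\frac12\psi^2dx$. The Hellmann-Feynman formula gives
\begin{equation}\label{HF}
\frac{d\varepsilon}{da}=-2I,\qquad I=\langle\Omega(x)\rangle .
\end{equation}
The sign of $I$ is not apparent, because $\Omega$ changes sign inside the orbit and the two contributions cancel exactly in a uniform field. We will determine it from a quadratic equation for $I$.

In the variable $\eta=\ln r$, with a dot for $d/d\eta$, Eq.~\eqref{radial} reads
\begin{equation}\label{q}
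\ddot\psi=q\psi,\qquad q=h^2+2sxb-\varepsilon x .
\end{equation}
If $B$ is not absolutely continuous, $\dot q\,d\eta$ stands for the Stieltjes measure $dq$. Put $p=\psi^2$. The derivative of $\dot\psi^2-q\psi^2$ is $-p\dot q$. Integrating this against $1$ and $\eta$, and using $\int\dot\psi^2d\eta=-\int qp\,d\eta$, we obtain two ordinary virial relations (compare Ref.~\cite{QR}),
\begin{equation}\label{virial}
\int p\,\dot q\,d\eta=0,\qquad \int p\,(\eta\dot q+2q)\,d\eta=0 .
\end{equation}

Now take two points $\eta_1,\eta_2$, corresponding to $x,y$, and let subscripts denote evaluation at these points. The function $\Xi=\psi_1\dot\psi_2-\dot\psi_1\psi_2$ satisfies $(\partial_1+\partial_2)\Xi=(q_2-q_1)\psi_1\psi_2$, and therefore
\begin{equation}\label{Xi}
(\partial_1+\partial_2)\,\Xi^2=(q_1-q_2)\,(\partial_1-\partial_2)(p_1p_2).
\end{equation}
A similar differentiation of two-point kernels was used by Tracy and Widom in random matrix theory \cite{TW}. We multiply Eq.~\eqref{Xi} by
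\begin{equation}
\Gamma(\tau)=\tau\coth\tau,\qquad \tau=\eta_1-\eta_2,
\end{equation}
and integrate over the plane. The left side gives zero, because $\Gamma$ depends only on $\tau$. Integration by parts on the right side gives
\begin{equation}\label{two1}
\iint p_1p_2\left[2\Gamma'(\tau)(q_1-q_2)+\Gamma(\tau)(\dot q_1+\dot q_2)\right]d\eta_1d\eta_2=0 .
\end{equation}
From Eq.~\eqref{virial} we also have
\begin{equation}\label{two2}
\iint p_1p_2\left[\tau(\dot q_1-\dot q_2)+2(q_1+q_2)\right]d\eta_1d\eta_2=0 .
\end{equation}

To return to $x$ and $y$, we write $g[x,y]=(g(x)-g(y))/(x-y)$ for the divided difference of a function $g$, and set
\begin{equation}
\ell=\ell(x,y)=\frac{\ln x-\ln y}{x-y}.
\end{equation}
Then $\Gamma-\tau=y\ell$, $\Gamma+\tau=x\ell$, $\Gamma'=(x+y-2xy\ell)/(x-y)$ and $\dot q=2x\,q'(x)$. The bracket in Eq.~\eqref{two1} minus the bracket in Eq.~\eqref{two2} is thus $4xy\,\mathcal Q(q)$, where
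\begin{equation}
\mathcal Q(q)=\frac\ell2\Big(q'(x)+q'(y)-2q[x,y]\Big)+\Big(\frac qx\Big)[x,y].
\end{equation}
Since $\psi^2r\,dr=xp\,d\eta$, we conclude that $\langle\mathcal Q(q)\rangle=0$.

The expression $\mathcal Q$ is linear in $q$, and $\mathcal Q(x)=0$. The eigenvalue therefore drops out, which is the reason for our choice of $\Gamma$. For the other two terms of $q$, let $\beta=U[x,y]$ be the mean of $b$ between $x$ and $y$. We use
\begin{equation}
\begin{aligned}
&(h^2)[x,y]=\beta\,\big(h(x)+h(y)\big),\qquad
(h^2/x)[x,y]=\beta\,\big(\Omega(x)+\Omega(y)\big)-\Omega(x)\Omega(y),\\
&b(x)+b(y)-2(xb)[x,y]=-(x+y)\,b[x,y],
\end{aligned}
\end{equation}
and find
\begin{align}
\mathcal Q(h^2)&=\Omega(x)F(x,y)+\Omega(y)F(y,x)-\Omega(x)\Omega(y),\\
\mathcal Q(2xb)&=\ell\,\big(xb'(x)+yb'(y)\big)-\big((x+y)\ell-2\big)\,b[x,y],
\end{align}
where
\begin{equation}\label{F}
F(x,y)=\beta+x\ell\,\big(b(x)-\beta\big).
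\end{equation}
Taking the average, we arrive at the identity
\begin{equation}\label{identity}
\begin{aligned}
I^2={}&\Big\langle\Omega(x)F(x,y)+\Omega(y)F(y,x)-s\big((x+y)\ell-2\big)\,b[x,y]\Big\rangle\\
&+s\int_0^\infty X\,\psi(\sqrt X)^2\,\big\langle\ell(X,y)\big\rangle\,db(X).
\end{aligned}
\end{equation}
For a uniform field, $F=b$ and Eq.~\eqref{identity} reduces to $I^2=2bI$. This is the known value $a\langle r^{-2}\rangle=B/2$ for the radial oscillator, in squared form.

\section{Exact slope of the energy levels under a general potential function $f(r)$}\label{sec4}

We now decompose the field into steps and show that every step contributes to Eq.~\eqref{identity} with the same sign.

By (i), there is a unique $x_0$ with $U(x_0)=a$. The function $h$ is negative for $x<x_0$ and positive for $x>x_0$. Let $x_-<x_0$ be the supremum of the set where $U<0$, with $x_-=0$ if this set is empty. Since $B\geq W/r$, we have $b\geq0$ for $x\geq x_-$. Let $H_X(x)$ be $1$ for $x\geq X$ and $0$ otherwise, so that
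\begin{equation}
b(x)=b(x_0)+\int\big[H_X(x)-H_X(x_0)\big]\,db(X).
\end{equation}
The function $F$ is linear in $b$ and equals $b$ when $b$ is constant. If $F_X$ denotes Eq.~\eqref{F} with $b$ replaced by $H_X$, then $F=b(x_0)+\int[F_X-H_X(x_0)]\,db(X)$.

Subtracting a function of $y$ alone from $F(x,y)$ changes the average in Eq.~\eqref{identity} only by a multiple of $I$. We use this freedom with the choice
\begin{equation}\label{cX}
c_X(y)=\begin{cases}
1, & X\leq x_-,\\
H_X(y), & x_-<X\leq x_0,\\
H_X(y)\left(1-\dfrac{X-x_0}{y}\right), & X>x_0 .
\end{cases}
\end{equation}
Put $c(y)=b(x_0)+\int[c_X(y)-H_X(x_0)]\,db(X)$. For $y>x_0$ we use $\int_{(x_0,y]}(y-X)\,db(X)=h(y)-b(x_0)(y-x_0)$, and we obtain
\begin{equation}\label{c}
c(y)=\begin{cases}
b\big(\max(y,x_-)\big), & y\leq x_0,\\[2pt]
\Omega(y)+\dfrac{x_0}{y}\,b(y), & y>x_0 .
\end{cases}
\end{equation}
In particular $c\geq\max(\Omega,0)$, and hence
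\begin{equation}\label{D}
\mathcal N\equiv2\langle c(y)\rangle-I\geq\big\langle|\Omega(y)|\big\rangle>0 .
\end{equation}
Subtracting $2I\langle c\rangle=\langle\Omega(x)c(y)+\Omega(y)c(x)\rangle$ from Eq.~\eqref{identity}, we get
\begin{equation}\label{IN}
-I\mathcal N=\int_0^\infty k(X)\,db(X),\qquad k(X)=\langle T_X\rangle+sX\,\psi(\sqrt X)^2\,\big\langle\ell(X,y)\big\rangle,
\end{equation}
where
\begin{equation}\label{T}
T_X=\Omega(x)\big[F_X(x,y)-c_X(y)\big]+\Omega(y)\big[F_X(y,x)-c_X(x)\big]-s\big((x+y)\ell-2\big)H_X[x,y].
\end{equation}
The interchange of the average with the integral over $X$ is justified below. The second term of $k$ is nonnegative. We now show that $T_X\geq0$ for all $x$ and $y$.

Suppose first that $x$ and $y$ lie on the same side of $X$, so that $H_X[x,y]=0$. If both are smaller than $X$, then $F_X=0$. In this case $T_X=0$ for $X>x_-$, and $T_X=-\Omega(x)-\Omega(y)>0$ for $X\leq x_-$. If both are at least $X$, then $F_X=1$. In this case $T_X=0$ for $X\leq x_0$, and $T_X=(X-x_0)[\Omega(x)/y+\Omega(y)/x]>0$ for $X>x_0$.

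Since $T_X$ is symmetric, it remains to consider $x<X\leq y$. We introduce
\begin{equation}
\rho=\sqrt{\frac yx}>1,\qquad L=y\ell,\qquad \theta=\frac{y-X}{y-x}\in[0,1].
\end{equation}
Then $F_X(x,y)=\theta(1-L/\rho^2)$ and $F_X(y,x)=\theta+(1-\theta)L$. Thus $yT_X=D-sG$, with
\begin{align}
D&=h(y)\big[\theta+(1-\theta)L-c_X(x)\big]+h(x)\big[\theta(\rho^2-L)-\rho^2c_X(y)\big],\label{Ddef}\\
G&=\frac{(\rho^2+1)L-2\rho^2}{\rho^2-1}.
\end{align}
The logarithmic mean $1/\ell$ lies strictly between the geometric and arithmetic means of $x$ and $y$. This gives
\begin{equation}\label{means}
1<L<\rho,\qquad G>0,\qquad L-1-G=\frac{\rho^2+1-2L}{\rho^2-1}>\frac{\rho-1}{\rho+1}.
\end{equation}
Assumption (i) says that $U(y)\geq\rho\,U(x)$. Whenever $U(y)\geq0$, it implies
\begin{equation}\label{Delta}
\Delta\equiv h(y)-Lh(x)\geq U(y)\left(1-\frac L\rho\right)+a(L-1)\geq a(L-1).
\end{equation}
We claim that
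\begin{equation}\label{claim}
D\geq a(L-1)
\end{equation}
in each of the three ranges of Eq.~\eqref{cX}.

(a) Let $X\leq x_-$. Here $c_X=1$, $h(x)\leq-a$ and $h(y)\geq\rho\,h(x)$. Therefore
\begin{equation}
\begin{aligned}
D&=(1-\theta)(L-1)h(y)-h(x)\big[\theta L+(1-\theta)\rho^2\big]\\
&\geq|h(x)|\big[\theta L+(1-\theta)\rho(\rho-L+1)\big]\geq aL .
\end{aligned}
\end{equation}

(b) Let $x_-<X\leq x_0$. Here $c_X(x)=0$, $c_X(y)=1$, $h(x)<0$ and $U(y)\geq0$. Therefore
\begin{equation}
D=\theta\Delta+(1-\theta)\big[L\Delta+(\rho^2-L^2)|h(x)|\big]\geq\Delta ,
\end{equation}
and Eq.~\eqref{Delta} applies.

(c) Let $X>x_0$. Here $c_X(x)=0$, $c_X(y)=1-(X-x_0)/y$ and $h(y)>0$, so Eq.~\eqref{Delta} holds again. For fixed $x$ and $y$, the expression \eqref{Ddef} is affine in $X$ on the interval $[\max(x,x_0),y]$. It is enough to check its two endpoints.

If $x\geq x_0$, then $h(x)\geq0$, and the endpoint values are
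\begin{equation}
D\big|_{X=x}=\Delta+\frac{x-x_0}{x}\,h(x)\geq\Delta,\qquad D\big|_{X=y}=Lh(y)-\frac{x_0}x\,h(x)\geq\Delta .
\end{equation}
If $x<x_0$, the value at $X=x_0$ is the one treated in (b). For the endpoint $X=y$, write $\rho=\rho_1\rho_2$ with $\rho_1=\sqrt{x_0/x}$ and $\rho_2=\sqrt{y/x_0}$. By (i), $U(x)\leq a/\rho_1$ and $U(y)\geq a\rho_2$. Using $\rho_1,\rho_2>1$ and $L/\rho_2<\rho_1$, we find
\begin{equation}
\begin{aligned}
D\big|_{X=y}=Lh(y)-\rho_1^2h(x)&\geq a\big[L(\rho_2-1)+\rho_1(\rho_1-1)\big]\\
&\geq a\Big[L-\frac{L}{\rho_2}+\rho_1-1\Big]\geq a(L-1).
\end{aligned}
\end{equation}

This proves Eq.~\eqref{claim}. Combining it with Eq.~\eqref{means} and $s\leq a$, we obtain
\begin{equation}\label{Tpos}
T_X\geq\frac ay\,(L-1-G)>\frac ay\,\frac{\rho-1}{\rho+1}\qquad(x<X\leq y).
\end{equation}

We can now justify the interchange made in Eq.~\eqref{IN}. Since $T_X\geq0$, it suffices to show that $\int T_X\,|db|(X)$ has a finite average. This integral equals the right side of Eq.~\eqref{T} with $F_X$, $c_X$ and $H_X$ replaced by the corresponding quantities $F$, $c$ and $b$ built from a primitive of $|db|$, with $\Omega$, $x_0$ and $x_-$ unchanged. By (ii), this primitive is bounded by $Cx^{-1/2}(1+x)^N$ for some $C$ and $N$. Together with $\ell\leq(xy)^{-1/2}$ and $G<L$, this bounds each term by $C(1+x+y)^N/(xy)$, with larger constants. The average of this bound is finite, because $\psi=O(r^a)$ at the origin and $\psi$ decays exponentially. The same estimates show that the second term of $k$ is integrable against $|db|$.

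Equations \eqref{HF}, \eqref{D}, \eqref{IN} and \eqref{Tpos}, with $dB=2\,db$, give our main result.

\medskip
{\it Under assumptions {\rm (i)} and {\rm (ii)}, and for $a$ and $s$ as in Eq.~\eqref{range}, every bound state of Eq.~\eqref{radial} satisfies
\begin{equation}\label{main}
\frac{d\varepsilon}{da}=\int_0^\infty K(R)\,dB(R),\qquad K(R)=\frac{k(R^2)}{\mathcal N},
\end{equation}
where $\mathcal N$ and $k$ are given by Eqs.~\eqref{D} and \eqref{IN}. For every $R>0$,
\begin{equation}\label{lower}
K(R)\geq\frac{2a}{\mathcal N}\int_0^R r\,dr\int_R^\infty r'dr'\;\frac{r'-r}{r'^2\,(r'+r)}\;\psi(r)^2\,\psi(r')^2>0 .
\end{equation}}
\medskip

For $s=1$ and $a=j+1/2$ this is Eq.~\eqref{intro}. For $s=0$ it applies to all bound states of a spinless particle with any real angular momentum $a>0$. The field $B$ need not be monotone in Eq.~\eqref{main}. The kernel depends on $B$ through the eigenfunction, but its sign does not.

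\section{Ordering and degeneracy of the energy levels}\label{sec5}

We return to the Dirac oscillator, with energies $E_{n\,m_l}=\pm\sqrt{M^2+\varepsilon_n(j)}$. When $B$ is monotone, the measure $dB$ has one sign, and Eq.~\eqref{main} gives the following ordering.

\medskip
{\it Let {\rm (i)} and {\rm (ii)} hold and let $B$ be monotone and nonconstant. Then, for all $n\geq1$ and $j\geq1/2$,
\begin{equation}\label{order}
\frac{d\varepsilon_n}{dj}>0\quad\text{if $B$ is nondecreasing},\qquad \frac{d\varepsilon_n}{dj}<0\quad\text{if $B$ is nonincreasing}.
\end{equation}}
\medskip

Consecutive values of $m_l$ differ by $1/\alpha$ in $j$. Hence each excited Landau level is split completely, in the order of $m_l$ or in the reverse order, for every deficit angle and every A-C phase. Conversely, a single coincidence $\varepsilon_n(j)=\varepsilon_n(j')$, with $n\geq1$ and $j'>j\geq1/2$, forces a monotone field to be uniform. In that case $\varepsilon_n=2nB$ for all $j\geq1/2$, so the Coulomb strength and the A-C phase alone do not split these levels. The level $\varepsilon_0=0$ is never split. The same ordering \eqref{order} holds for all spinless levels as functions of $a>0$.

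Equation \eqref{order} also fixes the response to the other parameters. At fixed $W$, Eq.~\eqref{jW} gives
\begin{equation}
\frac{\partial\varepsilon_n}{\partial\Phi_{AC}}=\frac1{2\pi\alpha}\frac{d\varepsilon_n}{dj},\qquad
\frac{\partial\varepsilon_n}{\partial N_1}=-M\omega\frac{d\varepsilon_n}{dj},\qquad
\frac{\partial\varepsilon_n}{\partial\alpha}=-\frac{m_l+\Phi_{AC}/2\pi}{\alpha^2}\frac{d\varepsilon_n}{dj}.
\end{equation}
In particular, the persistent current $-\partial E/\partial\Phi_{AC}$ is nonzero and has the same sign in all excited positive-energy states with $j\geq1/2$.

The remaining angular momenta are elementary when $W\geq0$. In the measure $r\,dr$, the operator $A^\dagger A$ has the potential $(rW+\frac12-j)^2/r^2-B$, which is strictly decreasing in $j$ for $j\leq1/2$. By the min-max principle, so is every bound state $\varepsilon_n(j)$. A nonincreasing field satisfying (i) is positive, so its excited levels decrease strictly on the whole range of $j$ where they exist. For a nonnegative, nondecreasing and nonconstant field, each excited level has its unique minimum at $j=1/2$. Thus the threshold $1/2$ in Eq.~\eqref{order} cannot be lowered.

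Next we compare different values of $n$. Suppose that $B$ is monotone and nonconstant, with a limit $B_\infty\in(0,\infty)$. Then
\begin{equation}\label{limit}
\lim_{j\to\infty}\varepsilon_n(j)=2nB_\infty .
\end{equation}
To see this, put $\xi=r-\sqrt{x_0}$, and note that $x_0\to\infty$ as $j\to\infty$. On $|\xi|\leq\Lambda$ the potential in Eq.~\eqref{radial} converges uniformly to $B_\infty^2\xi^2+B_\infty$. Outside this interval it exceeds $B_\infty^2\Lambda^2/2$ for large $j$. Indeed, $W-a/r$ is increasing, $B\geq0$ where $W\geq0$, and the potential is at least $a^2/x_-$ where $W<0$. Dirichlet-Neumann bracketing, followed by $\Lambda\to\infty$, gives the harmonic oscillator eigenvalues \eqref{limit}.

Write $j=(m_l+\delta)/\alpha$, with $\delta=\Phi_{AC}/2\pi-\alpha M\omega N_1$. The difference of two levels with $n\neq n'$ and fixed $m_l,m_l'$ is analytic in $\delta$ and tends to $2(n-n')B_\infty\neq0$. It therefore has at most countably many zeros. For $n=n'$ and $m_l\neq m_l'$ it has none, by Eq.~\eqref{order}. Hence, {\it for all $\delta$ outside a countable set, the excited levels with $j\geq1/2$ are pairwise distinct.}

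As a first example, take the Cornell-type function with a constant term, $f(r)=N_1/r+N_0+N_2r$, inside a uniformly charged cylinder. Then
\begin{equation}
W=W_0+W_1r,\qquad B=2W_1+\frac{W_0}r,\qquad W_0=M\omega N_0,\qquad W_1=M\Big(\omega N_2-\frac{\omega_{AC}}2\Big),
\end{equation}
and we assume $W_1>0$. The case $W_0=0$ is solvable \cite{Deng}. For $W_0\neq0$ the radial equation is of biconfluent Heun type, and polynomial solutions require special values of the couplings. For all $W_0>0$, $n\geq1$ and $j\geq1/2$, Eqs.~\eqref{order} and \eqref{limit} give
\begin{equation}
E_{n\,m_l}^2>E_{n\,m_l+1}^2>E_{n\,m_l+2}^2>\cdots\longrightarrow M^2+4nW_1 .
\end{equation}
For $W_0<0$ all the inequalities are reversed. In both cases the excited levels with $j\geq1/2$ are pairwise distinct for all but countably many A-C phases.

For a power law $W\propto r^\nu$ with a positive coefficient, we have $B\propto r^{\nu-1}$. The excited levels with $j\geq1/2$ therefore increase with $j$ for $\nu>1$ and decrease for $0\leq\nu<1$. For the ordinary oscillator in a charged cylinder of finite radius $R_0$, the field is constant except for a jump $M\omega_{AC}$ at $R_0$. Assumption (i) holds for $|\omega_{AC}|\leq2\omega$, and then $d\varepsilon_n/dj=M\omega_{AC}K(R_0)$. The surface of the cylinder thus splits every excited level, in a direction set by the sign of $\omega_{AC}$.

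Finally, the Coulomb-type model of Ref.~\cite{Chen} has constant $W=W_0$. For $W_0>0$ and $j\geq1/2$, the spectrum found there takes the form
\begin{equation}
\varepsilon_n=W_0^2\left[1-\frac{j^2}{(n+j)^2}\right],\qquad \frac{d\varepsilon_n}{dj}=-\frac{2W_0^2\,nj}{(n+j)^3}<0,
\end{equation}
in agreement with Eq.~\eqref{order} for $B=W_0/r$. This spectrum depends only on $n/(m_l+\delta)$. Its excited levels are pairwise distinct if $\delta$ is irrational. If $\delta$ is rational, multiplying $n$ and $m_l+\delta$ by any positive integer congruent to $1$ modulo the denominator of $m_l+\delta$ gives the same energy, so every excited level is infinitely degenerate. The breaking of the degeneracy reported in Ref.~\cite{Chen} therefore always holds at fixed $n\geq1$, while between different $n$ it holds exactly when $\delta$ is irrational.

\section{Conclusions}\label{sec6}

We have determined how the Landau degeneracy of the generalized Dirac oscillator in the cosmic string space-time is lifted, for a whole class of potential functions and without solving the radial equation. A two-point virial identity expresses the slope of each excited level as the gradient of the effective magnetic field, integrated against a strictly positive kernel. For a monotone field this orders all the states of each excited level with $j\geq1/2$, and it fixes their response to the A-C phase, the Coulomb strength and the deficit angle. If the field is nonconstant and has a finite positive limit, these levels are pairwise distinct for all but countably many A-C phases. The same slope formula holds for a spinless particle, and gives a radial analogue of the monotonicity of the bands in the Iwatsuka model.

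The positivity proof uses the assumption that $W$ is nondecreasing, and we do not know whether it can be dropped for decreasing fields. We have also not treated the singular boundary conditions that are possible in a channel with $|j|<1/2$.

\end{document}
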